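\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cart}{\mathbin{\square}}

\title{A short proof of Cartesian closure for the\\ Pairing-Hamiltonian property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pairing of a graph is a partition of its vertices into pairs, adjacent or
not. A graph of even order at least four is Pairing-Hamiltonian, or PH, if each
of its pairings forms a Hamiltonian cycle together with some perfect matching
of the graph. Romaniello recently proved that the Cartesian product of two PH
graphs is PH, using an earlier theorem on prisms and a gluing lemma based on
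path compression.

We give a short, self-contained proof that needs neither tool. It repeats a
single step, which deletes edges of the product while keeping its union with
the pairing connected, until only a perfect matching remains. The same proof
yields the prism theorem, Fink's theorem on hypercubes, and completions with
prismatic support.
\end{abstract}

\section{Introduction}\label{sec:intro}

Las Vergnas \cite{LasVergnas1972} and H\"aggkvist \cite{Haggkvist1979} gave
degree conditions under which every perfect matching of a graph lies in a
Hamiltonian cycle. Kreweras \cite{Kreweras1996} conjectured that hypercubes,
although sparse, have this property too. Fink \cite{Fink2007} confirmed the
conjecture by an induction in which the prescribed matching may also join
non-adjacent vertices.

This leads to the following notions, for which we follow
\cite{Alahmadi2015,Romaniello2026}. All graphs are finite and simple. A
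\emph{pairing} of a graph $G$ is a perfect matching $M$ of the complete graph
on $V(G)$. A \emph{Hamiltonian completion} of $M$ in $G$ is a perfect matching
$N$ of $G$ such that $M\cap N=\varnothing$ and $M\cup N$ is a cycle through all
of $V(G)$. If $G$ has even order at least four and each of its pairings has a
Hamiltonian completion, then $G$ has the \emph{Pairing-Hamiltonian property},
or is \emph{PH}.

\begin{theorem}[Fink \cite{Fink2007}, 2007]\label{thm:fink}
For $d\geq2$, the $d$-dimensional hypercube $Q_d$ is PH.
\end{theorem}

The \emph{Cartesian product} $G\cart H$ is the graph on $V(G)\times V(H)$ with
edges $(u,x)(v,x)$ for $uv\in E(G)$, $x\in V(H)$, and $(u,x)(u,y)$ for
$u\in V(G)$, $xy\in E(H)$. The product $G\cart K_2$ is the \emph{prism} of $G$.
We regard a set of edges of a graph as a spanning subgraph. If $M$ is a pairing
of a graph $X$, then $X\cup M$ denotes the graph on $V(X)$ with edge set
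$E(X)\cup M$.

Two immediate facts will be used throughout. First, \emph{a perfect matching
$N$ of a graph of order at least four is a Hamiltonian completion of a pairing
$M$ if and only if $M\cup N$ is connected}. Indeed, a common edge would be a
component of order two, and without common edges the union is $2$-regular.
Second, \emph{PH graphs are connected}: a completion $N$ is itself a pairing,
and completing $N$ gives a Hamiltonian cycle of the graph.

Abreu, Mazzuoccolo, Romaniello and Zerafa \cite{AMRZ2025} extended
Theorem~\ref{thm:fink} by showing that prisms of PH graphs are PH, and raised
the corresponding question for products of two PH graphs. Romaniello
\cite{Romaniello2026} answered it positively; his is the only earlier proof
that we know. It has three stages. A parity argument selects a partition of the
product into prisms. Each prism is PH by \cite{AMRZ2025}, whose proof uses
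cycle switching in one case and Fink's path compression in the other. Finally,
a gluing lemma, proved by path compression in an extremal choice of cycles,
produces the Hamiltonian cycle.

We show that the first stage suffices if it is repeated. The two ideas in that
stage are due to Romaniello \cite[Section~2]{Romaniello2026}, and we use both:
a product of two odd sets cannot be a union of pairs, and the classes of a
partition into even sets can be connected by pairing vertices within classes
and taking a completion. Our contribution is to apply them to one component of
a spanning subgraph in the presence of all the others, allowing $K_1$ and $K_2$
as factors. The step can then be iterated down to a perfect matching, and no
cycles have to be switched or glued.

The connectedness condition that we maintain also has a history. It appears in
Gregor's criterion \cite{Gregor2009} for completions within disjoint subcubes
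(see also \cite{Fink2020}), in the gluing lemma of Fon-Der-Flaass
\cite{FonDerFlaass2010} for two PH graphs, and in that of
\cite{Romaniello2026} for any number of them. Halving a cube along a suitable
direction, a special case of our step, goes back to \cite{Fink2007}. None of
the cited results is assumed below.

Section~\ref{sec:preliminaries} proves the splitting step and iterates it.
Section~\ref{sec:mainresults} deduces Cartesian closure and Romaniello's
characterization by prismatic support, and Section~\ref{sec:concluding} compares
the argument with the earlier ones.

\section{Preparatory lemmas}\label{sec:preliminaries}

A \emph{box} is a graph $A\cart B$ of even order in which each of $A$ and $B$
is $K_1$, $K_2$ or a PH graph. Boxes are connected, since their factors are.

\begin{lemma}\label{lem:split}
Let $X$ be a graph whose components are boxes, and let $M$ be a pairing of $X$
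such that $X\cup M$ is connected. Let $Q=A\cart B$ be a component of $X$ with
more than two vertices. Then, after interchanging $A$ and $B$ if necessary,
there is a set $F\subseteq E(A)$ such that
\begin{enumerate}
\item[\textup{(i)}] either $A$ is PH and $F$ is a perfect matching of $A$, or
$A=K_2$ and $F=\varnothing$;
\item[\textup{(ii)}] if $X'$ is obtained from $X$ by replacing $Q$ with its
spanning subgraph $F\cart B$, then $X'\cup M$ is connected.
\end{enumerate}
Moreover, $F\cart B$ has at least two components, all of which are boxes.
\end{lemma}

\begin{proof}
Form a graph $Y$ from $X$ by deleting the edges of $Q$ that change the first
coordinate and then adding all pairs of $M$. As $B$ is connected, a component
of $Y$ that meets $Q$ does so in a set $S\times V(B)$. These sets $S$ partition
$V(A)$; call them the \emph{classes of $A$}. Define a graph $Z$ and the classes
of $B$ in the same way, using the second coordinate.

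Suppose that $A$ has a class $S$ of odd size and $B$ has a class $T$ of odd
size. Let $W$ be the set of vertices common to the corresponding components of
$Y$ and $Z$, so that $W\cap V(Q)=S\times T$. Each pair of $M$, and each
component of $X$ other than $Q$, is a connected subgraph of both $Y$ and $Z$,
and so lies inside $W$ or outside $W$. Thus $W$ is a union of pairs of $M$, but
it is also the disjoint union of the odd set $S\times T$ and some boxes. Hence
$|W|$ is both even and odd, a contradiction.

By symmetry, we may therefore assume that all classes of $A$ have even size. In
particular $A\neq K_1$, and $A$ has a pairing $P$ in which each pair lies within
a class. If $A$ is PH, let $F$ be a Hamiltonian completion of $P$ in $A$; if
$A=K_2$, let $F=\varnothing$. In both cases (i) holds and $P\cup F$ is a
connected graph on $V(A)$.

The graph $X'\cup M$ contains $Y$, so each set $\{u\}\times V(B)$ lies in one of
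its components. The sets for $u$ and $v$ lie in the same component if $uv\in F$,
and also if $uv\in P$, since then $u$ and $v$ share a class. As $P\cup F$ is
connected, all of $V(Q)$ lies in one component of $X'\cup M$. Every deleted
edge has both ends in $V(Q)$ and $X\cup M$ is connected, so (ii) follows.

Finally, if $A$ is PH, then $F\cart B$ consists of at least two copies of the
box $K_2\cart B$. If $A=K_2$, it consists of two copies of $K_1\cart B$, which
is a box because $|V(Q)|>2$ forces $B\neq K_1$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $X$ be a graph of order at least four whose components are boxes. A pairing
$M$ of $X$ has a Hamiltonian completion in $X$ if and only if $X\cup M$ is
connected.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, apply Lemma~\ref{lem:split} as long as some
component has more than two vertices. Each application preserves the hypotheses
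of that lemma and increases the number of components, so the process stops. What
remains is a perfect matching $N$ of $X$ with $M\cup N$ connected, that is, a
Hamiltonian completion of $M$.
\end{proof}

\section{Cartesian closure and prismatic support}\label{sec:mainresults}

The main theorem of \cite{Romaniello2026} and the prism theorem of
\cite{AMRZ2025} now follow together.

\begin{theorem}\label{thm:main}
If each of $G$ and $H$ is PH or is $K_2$, then $G\cart H$ is PH.
\end{theorem}

\begin{proof}
The graph $X=G\cart H$ is a box of order at least four. Since $X$ is connected,
so is $X\cup M$ for every pairing $M$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

Induction on the number of factors gives the next statement, which includes
Theorem~\ref{thm:fink}.

\begin{corollary}\label{cor:finite}
A Cartesian product of two or more graphs, each of which is PH or is $K_2$, is
PH.
\end{corollary}

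The proof also gives the more precise result of \cite{Romaniello2026}, which
records where the completion can be found.

\begin{definition}[\cite{Romaniello2026}]\label{def:prismatic}
A Hamiltonian completion in $G\cart H$ has \emph{prismatic support} if it is
contained in $F_G\cart H$ for a perfect matching $F_G$ of $G$, or in
$G\cart F_H$ for a perfect matching $F_H$ of $H$.
\end{definition}

\begin{theorem}[Romaniello \cite{Romaniello2026}]\label{thm:prismatic}
For graphs $G$ and $H$ of even order at least four, the following are
equivalent:
\begin{enumerate}
\item[\textup{(a)}] both $G$ and $H$ are PH;
\item[\textup{(b)}] each pairing of $G\cart H$ admits a Hamiltonian completion
with prismatic support.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), and let $M$ be a pairing of $G\cart H$. Apply Lemma~\ref{lem:split}
once, with $X=Q=G\cart H$. Neither factor is $K_2$, so the resulting graph $X'$
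has the form $F_G\cart H$ or $G\cart F_H$. Its components are boxes and
$X'\cup M$ is connected, so $M$ has a completion in $X'$ by
Lemma~\ref{lem:criterion}.

For the converse we include the argument of \cite{Romaniello2026}. Assume (b),
and let $P$ be a pairing of $G$. Take a completion $N$, with prismatic support,
of the pairing
\[
 M=\{(u,x)(v,x): uv\in P,\ x\in V(H)\}.
\]
The cycle $M\cup N$ projects to connected graphs on $V(G)$ and on $V(H)$. If
$N$ were contained in $G\cart F_H$, the projection to $V(H)$ would use only
edges of $F_H$, which is impossible as $|V(H)|\geq4$. Hence $N$ is contained in
some $F_G\cart H$, and the projection to $V(G)$ uses only edges of $P\cup F_G$.
Thus $P\cup F_G$ is connected, and $F_G$ is a Hamiltonian completion of $P$. So
$G$ is PH, and by symmetry so is $H$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The successive uses of Lemma~\ref{lem:split} account for the separate tools in
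the earlier proof. The first use splits $G\cart H$ into prisms, say copies of
$K_2\cart H$, as in \cite{Romaniello2026}. A prism then splits either into two
copies of $H$ or into $4$-cycles; these outcomes take the place of the path
compression case and the switching case in \cite{AMRZ2025}. Splitting the copies
of $H$ and the $4$-cycles into single edges takes the place of the gluing lemma.

Since every PH graph $H\cong K_1\cart H$ is a box, Lemma~\ref{lem:criterion}
contains the criterion of \cite{Romaniello2026} for completions within disjoint
PH graphs, and it allows components equal to $K_2$ as well. Taking $X=F\cart H$,
where $H$ is PH and $F$ is a perfect matching of an arbitrary graph $G$, it also
recovers the criterion given there for a prescribed prismatic support.

\end{document}
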